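# Exact effect of on-site repulsion on the symmetry of superconducting pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the square-lattice Hubbard model with reduced BCS attractions $v_s$ and $v_d$ in the isotropic $s$ and the $d$ channel, treating the repulsion $U$ without approximation. At half filling the $s$ component vanishes for $U>v_s/2$, at every temperature and bandwidth. This remains true inside a $d$-wave condensate of any relative phase, so the $s+id$ state disappears as well. The $d$-wave state is proved to last longer: its critical attraction is below the $s$-wave one for all $U\ge2.5t$, and is asymptotically at most half of it. Correlation alone can therefore turn a pure $s$-wave ground state into a pure $d$-wave one. A complex mixed state does survive when its $s$ component is of the extended type, and its two gaps can then be chosen to obey $|\Delta_d|^2-|\Delta_e|^2=4t^2$ exactly. Away from half filling, a sufficiently strong $d$-wave attraction keeps its order as $U\to\infty$.

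**PACS No.:** 74.20.Fg, 74.20.Rp, 71.10.Fd

## I. Introduction

Cuprate superconductors combine a strong on-site repulsion with a strongly anisotropic gap, and the two features are usually regarded as connected. An isotropic $s$-wave pair puts two electrons on one site, whereas a $d$-wave pair avoids this. Mixed $s+id$ states were proposed early on [1] and have been analysed in detail at the mean-field level [2].

Mitra, Ghosh and Behera [3] examined this connection by adding separable pairing interactions to the half-filled Hubbard model. They treated $U$ at the Kotliar–Ruckenstein saddle point [4]. They found that correlation suppresses $s$-wave pairing faster than $d$-wave pairing, narrows the $s+id$ region, and can even raise the $d$ component. Variational [5] and recent cluster calculations [6] also favour $d$ waves. All these results rest on approximations.

The exact results known to us are of a different kind. Bru and de Siqueira Pedra [7] solved the pure $s$-wave model without hopping. Kubo and Kishi [8] bounded the on-site pair susceptibility of the half-filled bipartite Hubbard model. Recently Grover [9] proved a Mott gap at large $U$, and Fauseweh [10] excluded pair order from the ground states of the half-filled bipartite Hubbard model and of a range of $t$-$J$-$U$ models. References [8–10] have no BCS term. None of these works decides which symmetry survives when two pairing channels compete.

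In the present paper this question is answered for the Hamiltonian of Ref. [3] itself, in explicit parameter ranges. We obtain a threshold for the $s$ component that holds in the presence of the other condensate, and we prove that $d$-wave order extends beyond it. We also find an exact relation between the two gaps of a correlated mixed state.

The paper is arranged as follows. Section II sets up the model and the inequalities that replace the slave bosons. Section III treats the pure $s$, pure $d$ and mixed symmetries in turn. Section IV deals with the extended $s+id$ state and Section V with doping. Section VI contains concluding remarks.

## II. Electron correlation in the pairing Hamiltonian

We take a periodic square lattice of even side, with $N$ sites and sublattice sign $s_x=\pm1$. The Hamiltonian is

$$H=H_0-\frac1N\sum_{\alpha=s,d,e}v_\alpha B_\alpha^\dagger B_\alpha ,\qquad B_\alpha=\sum_k\eta_\alpha(k)\,c_{-k\downarrow}c_{k\uparrow},\tag{1}$$

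$$H_0=\sum_{k\sigma}\epsilon_kc^\dagger_{k\sigma}c_{k\sigma}+U\sum_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right).\tag{2}$$

Here $\epsilon_k=-2t(\cos k_1+\cos k_2)$, $t>0$, and $U,v_\alpha\ge0$. The form factors are $\eta_s=1$, $\eta_d=\cos k_1-\cos k_2$ and $\eta_e=\cos k_1+\cos k_2$. Each has $\langle\eta_\alpha^2\rangle_k=1$, where $\langle\cdot\rangle_k$ is the zone average. We set $v_e=0$ unless stated otherwise. Until Section V the chemical potential is zero, which is the half-filled, particle-hole symmetric point.

Order is measured by $m_\alpha=\langle B_\alpha^\dagger B_\alpha\rangle/N^2$ in the Gibbs state, or in any ground state at $T=0$. Let $f_N$ be the free energy per site and $f$ its limit. Using the state at couplings $v$ as a trial state at couplings $v'$ gives

$$\sum_\alpha(v'_\alpha-v_\alpha)\,m_\alpha\le f_N(v)-f_N(v').\tag{3}$$

Thus $\liminf m_\alpha>0$ if switching off $v_\alpha$ raises $f$. Likewise $m_\alpha\to0$ if a small increase of $v_\alpha$ leaves $f$ unchanged.

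The approximating Hamiltonian theorem [11] applies to attractive terms of the form (1), when $H_0$ and the $B_\alpha$ are sums of translates of local operators. It states that

$$f=\min_\Delta\Phi,\qquad \Phi=\sum_\alpha\frac{|\Delta_\alpha|^2}{v_\alpha}+\phi(\Delta).\tag{4}$$

Here $\phi$ is the limiting free energy per site of $H(\Delta)=H_0-\sum_\alpha(\Delta_\alpha B_\alpha^\dagger+{\rm h.c.})$, and $\Delta_\alpha=0$ if $v_\alpha=0$. The minimizers are the equilibrium gaps. The repulsion is kept in full in $H(\Delta)$. If $e(\Delta)$ is its ground-state energy per site, then $e-T\ln4\le\phi\le e$. The same estimate holds for $H$, so (4) extends to $T=0$.

Write the gap as $\Delta_k=\Delta_s+\Delta_1\cos k_1+\Delta_2\cos k_2$, with $\Delta_{1,2}=\Delta_e\pm\Delta_d$. With the Nambu spinor $a_x=(c_{x\uparrow},c^\dagger_{x\downarrow})^T$ and Pauli matrices $\boldsymbol\tau$,

$$H(\Delta)=\frac12\sum_{x,\,j=1,2}\left(a_x^\dagger\,\mathbf u_j\!\cdot\!\boldsymbol\tau\,a_{x+\hat\jmath}+{\rm h.c.}\right)+\sum_x\left[a_x^\dagger\,\mathbf u_0\!\cdot\!\boldsymbol\tau\,a_x+\frac U2Q_x-\frac U4\right].\tag{5}$$

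The vectors are $\mathbf u_j=(-{\rm Re}\,\Delta_j,{\rm Im}\,\Delta_j,-2t)$ and $\mathbf u_0=(-{\rm Re}\,\Delta_s,{\rm Im}\,\Delta_s,0)$. The operator $Q_x=(n_x-1)^2$ projects on the states with exactly one $a$ fermion at $x$. It is therefore invariant under unitary rotations of $a_x$, which is the pseudospin symmetry [12]. It also equals $(a_x^\dagger\,\mathbf n\cdot\boldsymbol\tau\,a_x)^2$ for every unit vector $\mathbf n$.

**The on-site pair field.** For $U>0$, all $T$, and all complex $\Delta_1,\Delta_2$, we claim that

$$\phi(\Delta_s,\Delta_1,\Delta_2)\ \ge\ \phi(0,\Delta_1,\Delta_2)-\frac{|\Delta_s|^2}{2U}.\tag{6}$$

For $\Delta_1=\Delta_2=0$ this is the Gaussian domination behind Ref. [8]. To include the bond fields we combine Kramers positivity of the fermion determinant [13] with a phase argument of Vafa–Witten type [14].

Put $\mathbf u_0=-|\Delta_s|\mathbf n$, $R_x=a_x^\dagger\,\mathbf n\cdot\boldsymbol\tau\,a_x$ and $r=|\Delta_s|/U$. The bracket in (5) equals

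$$\frac U2(R_x-r)^2-\frac{|\Delta_s|^2}{2U}-\frac U4 .$$

It is thus enough to show that $Z(r)\le Z(0)$, where

$$Z(r)={\rm Tr}\,\exp\Big\{-\beta\Big[a^\dagger\kappa a+\frac U2\sum_x(R_x-r)^2\Big]\Big\}$$

and $a^\dagger\kappa a$ is the bond part of (5).

Replace $a_x$ by $ia_x$ on the odd sublattice. This leaves $R_x$ unchanged and turns the blocks of $\kappa$ into $\pm\frac i2\mathbf u_j\cdot\boldsymbol\tau$. Use the Trotter formula with $M$ steps. Decouple each square with an independent centred Gaussian variable $\xi_{xl}$ of variance $\beta U/M$. Then

$$Z(r)=\lim_{M\to\infty}\mathbb E\left[e^{-ir\sum_{x,l}\xi_{xl}}\,W(\xi)\right],\qquad W=\det\Big(1+\prod_{l=1}^Me^{-\beta\kappa/M}\,e^{i\xi_l\,\mathbf n\cdot\boldsymbol\tau}\Big),$$

where $\xi_l={\rm diag}_x(\xi_{xl})$.

Let $\Theta$ be $\tau_2$ times complex conjugation. It is antiunitary, satisfies $\Theta^2=-1$, and commutes with $i\boldsymbol\tau$. It therefore commutes with the matrix inside the determinant. The nonreal eigenvalues of that matrix come in conjugate pairs. Each real eigenvalue has a $\Theta$-invariant generalized eigenspace, whose dimension must be even. Hence $W\ge0$. Dropping the phase factor gives $Z(r)\le Z(0)$, which proves (6).

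**The bond pair fields.** Now let $\Delta_s=0$. We use the equivalence between pairing and flux [15]. A global rotation of the spinors brings $\mathbf u_j$ to $A_j(\cos\theta_j,\sin\theta_j,0)$, where $A_j^2=4t^2+|\Delta_j|^2$. Replacing $a_x$ by $\tau_1a_x$ on the odd sublattice makes the even–odd bond block equal to $\frac12A_j\,{\rm diag}(e^{-i\theta_j},e^{i\theta_j})$.

Take $a_{x1}$ and $s_xa_{x2}^\dagger$ as new up and down annihilation operators. Then $H(\Delta)$ becomes a half-filled Hubbard model with the same $U$ and a spin-independent hopping matrix $h$. The hopping has modulus $A_j/2$ in direction $j$. The plaquette flux is $\pm2\theta$, where $\theta$ is the angle between $\mathbf u_1$ and $\mathbf u_2$. The eigenvalues of $h^2$ are

$$E_k^2=|\mathbf u_1\cos k_1+\mathbf u_2\cos k_2|^2=\epsilon_k^2+|\Delta_k|^2 .$$

For every $b\ge0$ it follows that

$$-\Big\langle\sqrt{E_k^2+U^2/16}\Big\rangle_k\ \le\ e(\Delta)\ \le\ -\Big\langle\sqrt{E_k^2+b^2}\Big\rangle_k+\frac{b^2}U .\tag{7}$$

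The lower bound is the argument of Refs. [16]. Split the Hamiltonian into two parts, each containing the hopping of one spin and half of the interaction. In either part the other spin is static and produces a potential $V={\rm diag}(\pm U/4)$. The lowest energy for given $V$ is $-\frac12{\rm Tr}|h+V|$. Conjugation by $s={\rm diag}(s_x)$ reverses $h$, so ${\rm Tr}|h+V|={\rm Tr}|h-V|$. Concavity of ${\rm Tr}\,X^{1/2}$ then gives ${\rm Tr}|h+V|\le{\rm Tr}(h^2+U^2/16)^{1/2}$. Adding the two parts gives the bound.

For the upper bound, fill the negative levels of $h\mp bs$ for the two spins. These matrices square to $h^2+b^2$. The densities are $\frac12\pm s_xy_x$, with $y_x=\frac b2[(h^2+b^2)^{-1/2}]_{xx}$. By Wick's theorem the energy is

$$-{\rm Tr}(h^2+b^2)^{1/2}+\sum_x(2by_x-Uy_x^2),$$

and each term of the sum is at most $b^2/U$. The case $b=0$ follows as a limit. At $U=0$ we use $b=0$ only, and (7) is then an equality.

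**Two averages.** We shall need

$$I=\Big\langle\sqrt{\cos^2k_1+\cos^2k_2}\Big\rangle_k>0.95 .\tag{8}$$

The argument of the root is $1+y$, with $y=\cos(k_1+k_2)\cos(k_1-k_2)$. This variable is symmetric, and its first three even moments are $1/4$, $9/64$ and $25/256$. The even part of $\sqrt{1+y}$ is $1-y^2/8-5y^4/128-\cdots$. The remaining coefficients are negative, and setting $y=1$ shows that their sum exceeds $-0.129$. Hence $I>1-1/32-45/8192-0.129\cdot25/256>0.95$.

Next, let $X\ge0$ have mean $\bar X$, and put $p=\bar X^2/\langle X^2\rangle$. Then for $u\ge0$

$$\Big\langle\sqrt{X^2+u^2}\Big\rangle\le(1-p)u+\sqrt{\bar X^2+p^2u^2}.\tag{9}$$

Indeed, the function $\sqrt{X^2+u^2}$ has a nonpositive third derivative for $X\ge0$. It therefore lies below the quadratic that agrees with it at $0$ and is tangent to it at $X_0=\bar X/p$. The average of that quadratic can be computed with weights $1-p$ at $0$ and $p$ at $X_0$, since these reproduce the first two moments. This gives (9).

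## III. Effect of correlation on the symmetry of the order parameter

Let $v_\alpha^c(U)$ be the infimum of the attractions for which channel $\alpha$, acting alone, orders the ground state. We write $G=\langle(\epsilon_k^2+U^2/16)^{1/2}\rangle_k$. By (7), the energy without pairing satisfies $e(0)\ge-G$.

### A. Pure $s$-wave

By (4) and (6), $f$ does not depend on $v_s$ for $v_s\le2U$. Hence $v_s^c\ge2U$. This much also follows by combining Refs. [8] and [11].

For the converse, put every site in the state $(|0\rangle+|{\uparrow\downarrow}\rangle)/\sqrt2$. This gives $f\le(U-v_s)/4$, while $G\le(4t^2+U^2/16)^{1/2}$. Therefore

$$2U\le v_s^c\le U+\sqrt{U^2+64t^2}.\tag{10}$$

The threshold is $2U+O(t^2/U)$, so the constant in (6) cannot be improved. At $t=0$ it agrees with Ref. [7].

### B. Pure $d$-wave

Take $\Delta_d=\Delta>0$. The Schwarz inequality gives

$$E_k\ge\frac{2t\,\eta_e^2+\Delta\,\eta_d^2}{\sqrt{\eta_e^2+\eta_d^2}} .$$

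The shift $k_2\to k_2+\pi$ exchanges $\eta_e$ and $\eta_d$. Consequently $\langle E_k\rangle_k\ge(2t+\Delta)I/\sqrt2\ge0.67(2t+\Delta)$.

We bound $G$ by applying (9) to $X=|\epsilon_k|$, for which $\bar X=16t/\pi^2$ and $p=64/\pi^4$. Using (7) with $b=0$ and $\Delta=0.335v_d$, we obtain

$$f(0)-f(v_d)\ \ge\ \frac{v_d-v_*(U)}{8.92}-T\ln4,\tag{11}$$

$$v_*(U)=8.92\left[\frac{(1-p)U}4+\sqrt{\frac{256t^2}{\pi^4}+\frac{p^2U^2}{16}}-1.34t\right].$$

Thus there is $d$-wave order for $v_d>v_*$ and $T<(v_d-v_*)/12.4$. The function $v_*$ is increasing and convex, and substitution gives

$$v_*(2.5t)<4.88t,\qquad v_*(3t)<5.46t,\qquad v_*(16t)<27.9t .$$

By convexity, $v_*<2U$ on $[2.5t,16t]$, $v_*<1.82U$ on $[3t,16t]$, and $v_*<U+14t$ on $[0,16t]$.

For $U\ge16t$ we take $b=U/2$ in (7). We use $\sqrt{1+z}\ge1+z/2-z^2/8$ and $G\le U/4+8t^2/U$, together with the moments

$$\langle E_k^2\rangle_k=4t^2+\Delta^2,\qquad\langle E_k^4\rangle_k=36t^4+2t^2\Delta^2+\tfrac94\Delta^4 .$$

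The result is

$$e(0)-e(\Delta)\ge\frac{\Delta^2-4t^2}U-\frac{\langle E_k^4\rangle_k}{U^3}.$$

Choose $\Delta^2=4tU/3$ and put $z=t/U\le1/16$. The right side becomes $(\Delta^2/U)(1-6z-2z^2-27z^3)$, which exceeds $(\Delta^2/U)(1-7z)$. Hence $v_d^c\le U/(1-7z)$. This is at most $1.78U$ and at most $U+14t$.

Collecting these bounds and (10), we have the first result.

**Result 1.** *For every $U\ge0$,*

$$v_d^c\le\min\{1.82\max(U,3t),\ U+14t\}.\tag{12}$$

*Moreover, $v_d^c<2U\le v_s^c$ for all $U\ge2.5t$, and $\limsup_{U\to\infty}v_d^c/v_s^c\le1/2$.*

To compare the symmetries at equal attraction $v\ge5.5t$, let $U$ increase from zero. The $s$-wave state is absent once $U>v/2$. The $d$-wave state persists for all $U<\max(v/1.82,\,v-14t)$. This is an exact form of the faster suppression of $s$-wave pairing reported in Ref. [3].

### C. Mixed $s+id$ symmetry

When several channels are present, (6) gives

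$$\Phi(\Delta_s,\Delta_d,\Delta_e)\ge\Phi(0,\Delta_d,\Delta_e)+|\Delta_s|^2\left(\frac1{v_s}-\frac1{2U}\right).$$

No assumption on the relative phases has been made. Together with (3), this proves the second result.

**Result 2.** *For all $t$, $T$, $v_d$ and $v_e$, the free energy is independent of $v_s$ on $0\le v_s\le2U$. If $v_s<2U$, every minimizer has $\Delta_s=0$, and $m_s\to0$.*

Thus $s+id$, $s+d$ and every intermediate mixture are excluded for $U>v_s/2$. In this range, with $v_e=0$, the ground state is purely $d$-wave whenever $v_d$ exceeds the bound (12).

It follows that correlation can create the $d$ component from zero. To see this, consider $U=T=0$, where $\phi=-\langle(\epsilon_k^2+|\Delta_k|^2)^{1/2}\rangle_k$. Let $D>0$ solve the pure $s$-wave gap equation $v_s\langle1/2E_k^0\rangle_k=1$, with $E_k^0=(\epsilon_k^2+D^2)^{1/2}$. Jensen's inequality gives $4D^2\ge v_s^2-16t^2$.

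Now apply $\sqrt Y\le[Y+(E^0_k)^2]/2E^0_k$ to $Y=\epsilon_k^2+|\Delta_k|^2$. The cross term between $\Delta_s$ and $\Delta_d$ averages to zero, and $E_k^0\ge D$. Therefore

$$\Phi(\Delta_s,\Delta_d)\ge\Phi(D,0)+|\Delta_d|^2\left(\frac1{v_d}-\frac1{2D}\right),$$

with strict inequality at $\Delta_s=\Delta_d=0$. The ground state is thus purely $s$-wave if $v_d^2<v_s^2-16t^2$. Combining this with Results 1 and 2 gives the following.

**Result 3.** *Let $v_s\ge10t$ and $0.91v_s<v_d<(v_s^2-16t^2)^{1/2}$, which is a nonempty range. The ground state is purely $s$-wave at $U=0$ and purely $d$-wave for $v_s/2<U<v_d/1.82$.*

The proof of (6) did not use equal hopping in the two directions, or $\Delta_2=-\Delta_1$. Result 2 therefore also covers an orthorhombic lattice with a distorted $d$-wave form factor. A second-neighbour hopping $t'$ changes $f$ by at most $16|t'|/\pi^2$. In that case (3), with $v_s'=2U$, gives

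$$\limsup m_s\le\frac{32|t'|}{\pi^2(2U-v_s)} .$$

For $v_s=t$, the value used in Ref. [3], our threshold is $U=t/2$. This is about $0.04$ times the Brinkman–Rice value $U_c=128t/\pi^2$, whereas the saddle point retains $s$-wave order at $0.4U_c$. The numerical work of Ref. [3] also imposes an energy cutoff. That makes the pair operator nonlocal, and it is not covered by (6).

## IV. Relation between the gap components in a correlated mixed state

A complex state can escape Result 2 if its $s$ component lives on bonds. We therefore take $v_e=v_d=v$, which is an isotropic nearest-neighbour singlet attraction, with $v_s=0$ or $v_s<2U$. Then $\Delta_s=0$ and

$$\Phi=\frac{A_1^2+A_2^2-8t^2}{2v}+\phi(A_1,A_2,\theta),$$

$$A_1A_2\cos\theta=4t^2+{\rm Re}\,\Delta_1\bar\Delta_2=4t^2+|\Delta_e|^2-|\Delta_d|^2 .$$

We use Lieb's flux theorem [17]. Consider the half-filled square-lattice Hubbard model with fixed horizontal and vertical hopping moduli. The theorem states that flux $\pi$ per plaquette minimizes its free energy, for every $U$ and $T$. In our notation, $\phi(A_1,A_2,\theta)\ge\phi(A_1,A_2,\pi/2)$.

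Suppose that a minimizer has $|\Delta_1\Delta_2|\ge4t^2$. The phase of $\Delta_2$ can then be rotated until $\cos\theta=0$. This leaves $A_1$ and $A_2$ fixed and does not raise $\Phi$. We obtain a minimizer with

$$|\Delta_d|^2-|\Delta_e|^2=4t^2 .\tag{13}$$

It remains to show that this case occurs, with a complex gap. Put $u=(U^2/16+8t^2)^{1/2}$, and assume that $u\le0.08v$ and $T\le v/600$. The trial gap with $A_1=A_2=0.475v$ and $\theta=\pi/2$ is admissible, because $A_j^2>8t^2$. By (7) and (8) it gives

$$\min\Phi\le-0.2256v-4t^2/v .\tag{14}$$

We compare it with two classes of gaps. In each case we move an average inside the root in the lower bound (7), which concavity allows.

(i) Suppose $|\Delta_1\Delta_2|\le4t^2$, and say $|\Delta_2|\le2t$. The average of $E_k^2$ over $k_2$ is at most $A^2\cos^2\psi+4t^2$, with $A=A_1$ and $\psi=k_1$.

(ii) Suppose $\Delta_1$ and $\Delta_2$ are real after a common phase is removed. Put $\chi=k_2-k_1$. Then $\Delta_k=|\Delta_1+\Delta_2e^{i\chi}|\cos\psi$, where $\psi=k_1+\arg(\Delta_1+\Delta_2e^{i\chi})$ is uniform and independent of $\chi$. Also $\epsilon_k^2\le4t^2|1+e^{i\chi}|^2$. The average of $E_k^2$ over $\chi$ is therefore at most $A^2\cos^2\psi+8t^2$, with $A^2=\Delta_1^2+\Delta_2^2$.

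In both cases

$$\Phi+\frac{4t^2}v\ge\frac{A^2}{2v}-\Big\langle\sqrt{A^2\cos^2\psi+u^2}\Big\rangle_\psi-T\ln4 .$$

Apply (9) to $X=A|\cos\psi|$, for which $\bar X=2A/\pi$ and $p=8/\pi^2$. With $z=(\bar X^2+p^2u^2)^{1/2}$ we have $A^2/2=(z^2-p^2u^2)/p$. Minimizing over $z$ gives

$$\Phi+\frac{4t^2}v\ge-\frac{pv}4-(1-p)u-\frac{pu^2}v-T\ln4>-0.2254v .$$

By (14), neither class contains a minimizer. Finally, ${\rm Im}\,\Delta_1\bar\Delta_2=-2\,{\rm Im}\,\Delta_e\bar\Delta_d$, so we have proved the following.

**Result 4.** *For any $U$ and $T$, if a minimizer has $|\Delta_1\Delta_2|\ge4t^2$, then one with the same $|\Delta_1|$ and $|\Delta_2|$ satisfies (13). If $v\ge3.2(U^2+128t^2)^{1/2}$ and $T\le v/600$, every minimizer has ${\rm Im}\,\Delta_e\bar\Delta_d\ne0$ and so breaks time reversal, and at least one satisfies (13).*

At the mean-field level, (13) is the condition that selects the flux-$\pi$ family of half-filled solutions [1,15,18]. The new point is that neither $U$ nor $T$ corrects it.

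Along minimizers that obey (13), a change of $U$ or $T$ shifts $|\Delta_d|^2$ and $|\Delta_e|^2$ by the same amount. The relative change of $|\Delta_e|^2$ is therefore larger by the factor $|\Delta_d|^2/|\Delta_e|^2>1$. Whenever correlation reduces these gaps, it reduces the $s$ component faster and raises the ratio $|\Delta_d/\Delta_e|$.

## V. Effect of correlation away from half filling

We return to $v_e=0$ and fix the mean density at $1-\delta$, with $0<\delta<1$. Any real, translation-invariant, finite-range hopping is now allowed, and we put $w=\sum_y|t_{xy}|$. The equilibrium state minimizes $F=\langle H\rangle-TS$ among states of this mean density. Up to a constant, the repulsion may be written as $U\sum_xn_{x\uparrow}n_{x\downarrow}$.

Let $\rho$ be the density of doubly occupied sites, so that the density of empty sites is $\delta+\rho$. The Schwarz inequality gives $m_s\le\rho$.

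The hopping operator of one bond has norm one in the one-electron and three-electron sectors. In the two-electron sector it connects the singlet to a doubly occupied state, with amplitude two. Let $h_x$ and $d_x$ be the probabilities of empty and double occupation. The expectation of the bond operator is then at most $h_x+h_y+d_x+d_y+4(d_x+d_y)^{1/2}$ in modulus. Summing over bonds and using concavity, we find for $U>v_s$

$$F/N\ge(U-v_s)\rho-w(\delta+5\sqrt\rho)-v_dm_d-TS/N .\tag{15}$$

For a trial state, cover the lattice with independent horizontal dimers. With probability $P\ge\delta$, a dimer is in the state $\sqrt{\delta/P}\,|0\rangle+\sqrt{1-\delta/P}\,|{\rm singlet}\rangle$. Each of the three triplets has probability $(1-P)/3$. This state has the required density, no double occupancy and zero kinetic energy. It also has $|\langle B_d\rangle|^2=N^2\delta(P-\delta)/8$. Hence

$$F/N\le-v_d\,\delta(P-\delta)/8-Ts_P,\tag{16}$$

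where the trial entropies per site are $s_1=0$ and $s_{1/4}=\ln2$.

Since $F\le0$, $m_d\le4$ and $S\le N\ln4$, Eq. (15) implies

$$m_s\le\rho\le\frac{6w+4v_d+T\ln4}{U-v_s}.$$

As $\rho\to0$, subadditivity and concavity of the entropy give $S/N\le\ln2+\delta\ln(e/2\delta)+o(1)$. Comparing (15) with (16) for $P=1$ and $P=1/4$ gives the last result.

**Result 5.** *As $U\to\infty$, $m_s=O(1/U)$ uniformly in $N$, whereas*

$$\liminf m_d\ge\delta\left[\frac{1-\delta}8-\frac w{v_d}\right]\qquad(T=0),$$

$$\liminf m_d\ge\delta\left[\frac{1-4\delta}{32}-\frac{w+T\ln(e/2\delta)}{v_d}\right]\qquad(\delta<1/4).$$

For $v_d>32w$, the $d$-wave transition temperature at infinite repulsion thus falls no faster than $1/\ln(1/\delta)$ as $\delta\to0$. The scheme of Ref. [3] multiplies the pairing vertex by $\tilde q^2\simeq4\delta^2$ in this limit, and its gap equation then forces $T_c\le\tilde q^2v_d/4$. That renormalization therefore fails qualitatively for strong bond pairing.

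## VI. Conclusion

We have compared pairing symmetries in the Hubbard model with reduced BCS interactions, without approximating the repulsion. At half filling, the isotropic $s$ component and every mixed state containing it disappear for $U>v_s/2$. The $d$-wave state extends beyond this threshold, and correlation can switch the ground state from one symmetry to the other. An extended $s$ component does survive in a complex state, where it is tied to the $d$ component by (13).

Several limits should be stated. Result 2 holds at all couplings, but our existence proofs for $d$-wave and mixed order need attractions of several $t$ or much more. We have not proved $v_d^c<v_s^c$ for $0<U<2.5t$. We have also not proved that every minimizer obeys (13), since that needs a strict form of the flux theorem. Finally, the attraction in (1) has infinite range, so the ordered states found here do not conflict with Ref. [10]. No claim is made about the pairing mechanism in the cuprates.

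## References

[1] G. Kotliar, Phys. Rev. B **37**, 3664 (1988).

[2] K. A. Musaelian, J. Betouras, A. V. Chubukov and R. Joynt, Phys. Rev. B **53**, 3598 (1996).

[3] M. Mitra, H. Ghosh and S. N. Behera, *Effect of electron correlation on superconducting pairing symmetry*, arXiv preprint (January 1998).

[4] G. Kotliar and A. E. Ruckenstein, Phys. Rev. Lett. **57**, 1362 (1986).

[5] E. Plekhanov, S. Sorella and M. Fabrizio, Phys. Rev. Lett. **90**, 187004 (2003).

[6] *Superconductivity and antiferromagnetism in Hubbard clusters with a twist*, arXiv:2612.35599.

[7] J.-B. Bru and W. de Siqueira Pedra, Rev. Math. Phys. **22**, 233 (2010).

[8] K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[9] T. Grover, arXiv:2612.19847.

[10] B. Fauseweh, arXiv:2612.34872 and arXiv:2612.48203.

[11] N. N. Bogoliubov Jr., Physica **32**, 933 (1966); J.-B. Bru and W. de Siqueira Pedra, Mem. Amer. Math. Soc. **224**, no. 1052 (2013).

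[12] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[13] C. Wu and S.-C. Zhang, Phys. Rev. B **71**, 155115 (2005). For related constraints on sign-free models, see X. Zhang and N. Bultinck, arXiv:2503.07747.

[14] C. Vafa and E. Witten, Phys. Rev. Lett. **53**, 535 (1984).

[15] I. Affleck, Z. Zou, T. Hsu and P. W. Anderson, Phys. Rev. B **38**, 745 (1988).

[16] W. D. Langer and D. C. Mattis, Phys. Lett. A **36**, 139 (1971); T. Kennedy and E. H. Lieb, Physica A **138**, 320 (1986).

[17] E. H. Lieb, Phys. Rev. Lett. **73**, 2158 (1994); N. Macris and B. Nachtergaele, J. Stat. Phys. **85**, 745 (1996).

[18] F. C. Zhang, C. Gros, T. M. Rice and H. Shiba, Supercond. Sci. Technol. **1**, 36 (1988).
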